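\documentclass[journal, twocolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Rate-Recovery Bounds for Markov Sources over Burst Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider causal, lossless compression of a vector Markov source over a channel that erases a burst of at most $B$ packets. The decoder works without delay, but is excused during the burst and for $W$ steps after it. Etezadi, Khisti and Trott bounded the minimum rate $R(B,W)$ from above and below, each bound being the predictive coding rate plus a penalty. We give a short proof of their theorem in which these two terms are obtained separately. For the upper bound, each frame receives two bin indices. One is sent at once and the other is spread over $W+1$ packets, so that frames are decoded one at a time and no multi-source coding theorem is needed. The lower bound is a three-line entropy calculation that conditions on the erased frames. As a by-product, the same packet format attains $R(B,W)$ for linear semi-deterministic sources, with zero error and without binning.
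\end{abstract}

\begin{IEEEkeywords}
Sequential coding, burst erasures, error propagation, Markov sources, incremental binning.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{} video encoder saves rate by describing each frame relative to its predecessor. The saving makes the stream fragile, since one lost packet can spoil every later frame. It is natural to ask how much rate must be added for the damage to end within a prescribed time.

Sequential coding over an ideal channel was studied by Viswanathan and Berger~\cite{VB}. Etezadi, Khisti and Trott~\cite{EKT12} added a burst of $B$ erasures and a recovery period of length $W$, and called the minimum rate the \emph{rate-recovery function}. Their main theorem~\cite[Thm.~1]{EKT12} gives upper and lower bounds on this function for every stationary first-order Markov source. It reappears as Theorem~1 of the journal version~\cite{EKT14}. Lossy counterparts for Gauss--Markov sources are developed in~\cite{EKT14,EKC17}.

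To our knowledge, the only existing proofs are those of the original authors. In both~\cite{EKT12} and~\cite{EKT14}, the upper bound comes from jointly decoding the $W+1$ frames that follow the burst. This rests on the Slepian--Wolf theorem for $W+1$ separately encoded sources~\cite{SW,Cover}, whose rate region has $2^{W+1}-1$ constraints. A further entropy identity converts the sum-rate into the stated bound. The lower bound is modelled on a multi-terminal problem with two decoders. In~\cite{EKT12} it is run over a periodic erasure channel, whereas in~\cite{EKT14} a single burst suffices.

In this work we prove the same theorem by simpler means. Our decoder only ever picks one frame out of a list, and its analysis uses the law of large numbers and the union bound. Our converse starts from the same two decoding requirements as~\cite{EKT12}, but divides the entropy of the packets differently. That paper conditions on the first frame due after the burst, and must then bound and re-expand an entropy conditioned on both past and future. We condition on the erased frames, and each requirement then yields one term of the bound directly.

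The components of our code are known. Random binning in the form used here is due to Cover~\cite{Cover}. Lengthening a bin index to suit weaker side information is the principle of incremental Slepian--Wolf coding~\cite{FS,Draper}, and coset bits were used to stop error propagation in video by Sehgal, Jagmohan and Ahuja~\cite{SJA}. Leong and Ho~\cite{LH} share each packet evenly among the messages whose deadlines are pending. Our observation is that these devices together give exactly the upper bound of~\cite{EKT12}.

Section~\ref{sec:statement} fixes the model and Section~\ref{sec:results} states the results. The main theorem is proved in Section~\ref{sec:bounds}. Section~\ref{sec:linear}, which is not needed for that proof, applies the method to linear semi-deterministic sources, and Section~\ref{sec:concl} concludes.

\section{Problem Statement}
\label{sec:statement}

We use the model of~\cite{EKT12,EKT14}, with time shifted so that the first packet is sent at time $1$. Logarithms are binary. Throughout, $B\ge1$, $W\ge0$ and $p=B+W+1$.

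\subsection{Source Model}

Let $s_0,s_1,\ldots$ be a stationary first-order Markov chain on a finite alphabet $\cS$. The \emph{frame} $S_i\in\cS^n$ lists the states at time $i$ of $n$ independent copies of the chain. Both terminals know $S_0$.\footnote{The setup of~\cite{EKT12} allows still earlier frames to be revealed. Our codes do not need them. In the converse one then reads $S_0$ as the whole revealed block, and by the Markov property the calculation is unchanged.} Transmission lasts for an arbitrary fixed number $L\ge p$ of steps.

\subsection{Channel Model}

The channel erases the packets in one interval $[j,j+B'-1]$ of length $B'\le B$, or erases nothing. All other packets arrive immediately. The encoder does not learn which packets were erased.

\subsection{Rate-Recovery Function}

At time $i\in[1,L]$, an encoder of rate $R$ sends a packet $f_i$ that is a function of $S_0,\ldots,S_i$ and takes at most $2^{nR}$ values. The decoder computes an estimate $\hat S_i$ from $S_0$ and the channel outputs up to time $i$. No estimate is required in the \emph{error propagation window} $[j,j+B'+W-1]$ of a burst.

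The rate $R$ is \emph{feasible} if there are codes for which every required estimate, under every erasure pattern, satisfies $\Pr(\hat S_i\ne S_i)\le\eps_n$, where $\eps_n\to0$ as $n\to\infty$. The rate-recovery function $R(B,W)$ is the infimum of the feasible rates. Our bounds do not depend on $L$, so they also hold for the limit $L\to\infty$ used in~\cite{EKT14}.

\section{Main Results}
\label{sec:results}

\subsection{Upper and Lower Bounds}

\begin{thm}[Etezadi, Khisti and Trott]
\label{thm:main}
Every source in Section~\ref{sec:statement} satisfies $R^-\le R(B,W)\le R^+$, where
\begin{align}
R^+&=H(s_1|s_0)+\frac{I(s_B;s_{B+1}|s_0)}{W+1},\\
R^-&=H(s_1|s_0)+\frac{I(s_B;s_{B+W+1}|s_0)}{W+1}.
\end{align}
\end{thm}

Write $h_k=H(s_k|s_0)$. By stationarity and the Markov property, $I(s_m;s_{m+k}|s_0)=h_{m+k}-h_k$. Hence $h_k$ is nondecreasing in $k$, and
\begin{equation}
R^+=h_1+\frac{h_{B+1}-h_1}{W+1},\quad
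R^-=h_1+\frac{h_p-h_{W+1}}{W+1}.
\label{eq:h}
\end{equation}

The code can be read off from the first formula. A frame normally costs $nh_1$ bits. The frame just after a burst needs $n(h_{B+1}-h_1)$ more, and $W+1$ packets are available to deliver them. Fig.~\ref{fig:code} shows the case $B=W=1$.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$f_1$ (erased) & $f_2$ & $f_3$ & $f_4$\\
\hline
$a(S_1)$ & $a(S_2)$ & $a(S_3)$ & $a(S_4)$\\
$b_0(S_1)$ & $\boldsymbol{b_0(S_2)}$ & $b_0(S_3)$ & $b_0(S_4)$\\
$0$ & $b_1(S_1)$ & $\boldsymbol{b_1(S_2)}$ & $b_1(S_3)$\\
\hline
\end{tabular}
\caption{The code for $B=W=1$. At time $3$ the decoder finds $S_2$ from $S_0$, $a(S_2)$ and the two bold pieces. It then finds $S_3$ from $S_2$ and $a(S_3)$, and is back on schedule.}
\label{fig:code}
\end{figure}

\begin{remark}
Our encoder remembers $W$ past frames, as Theorem~\ref{thm:main} permits. The encoder of~\cite{EKT12} is memoryless, and it is still needed for the separate result on memoryless encoders in~\cite[Thm.~4]{EKT12}.
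\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds for countable alphabets with finite entropy, as in~\cite{EKT14}, and for a stream that never terminates. The Appendix supplies the two small additions to the proof.
\end{remark}

\subsection{Linear Semi-Deterministic Markov Sources}

\begin{defn}
\label{def:lin}
A source on $\cS=\mathbb F_2^N$ is \emph{linear semi-deterministic} if $s_i=Ms_{i-1}+u_i$, where $M$ is a fixed matrix and the $u_i$ are i.i.d., uniform on a subspace $V_1$, and independent of $s_0$.
\end{defn}

The sources of~\cite[Def.~2]{EKT12} are those in which $V_1$ is spanned by an initial block of coordinates and the corresponding rows of $M$ vanish.

\begin{thm}
\label{thm:lin}
For the sources in Definition~\ref{def:lin}, $R(B,W)=R^-$. This rate is attained with zero error whenever $W+1$ divides $n$.
\end{thm}

The first assertion is~\cite[Thm.~2]{EKT12}. The \emph{prospicient} code used there ends with a random binning stage, which our packet format makes unnecessary.

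\section{General Upper and Lower Bounds: Proof of Theorem~\ref{thm:main}}
\label{sec:bounds}

\subsection{Achievability}
\label{sec:ach}

\subsubsection{Encoder}
Fix $\delta>0$. Give each $x\in\cS^n$ two labels $a(x)$ and $b(x)$, with all label bits independent and uniform. The label $a(x)$ has $\lceil n(h_1+2\delta)\rceil$ bits. The label $b(x)$ consists of pieces $b_0(x),\ldots,b_W(x)$, each of $\lceil n(h_{B+1}-h_1)/(W+1)\rceil$ bits. Send
\begin{equation}
f_i=\big(a(S_i),\,b_0(S_i),\,b_1(S_{i-1}),\ldots,b_W(S_{i-W})\big),
\label{eq:packet}
\end{equation}
with zeros for pieces that refer to times before $1$. By~\eqref{eq:h}, the rate is at most $R^++2\delta+2/n$.

\subsubsection{Decoder}
For $1\le k\le B+1$ define the list
\[
\cL_k(y)=\big\{x:\Pr(S_k=x\,|\,S_0=y)\ge2^{-n(h_k+\delta)}\big\}.
\]
The decoder treats the unerased times $i$ in increasing order. Let $i-k$ be the preceding unerased time, where time $0$ counts as unerased.
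\begin{itemize}
\item If $k=1$, it takes $\hat S_i$ to be a member of $\cL_1(\hat S_{i-1})$ with label $a(S_i)$.
\item If $k>1$, a burst has just ended. It waits until time $i+W$, when all of $b(S_i)$ has arrived, and takes $\hat S_i$ to be a member of $\cL_k(\hat S_{i-k})$ with labels $a(S_i)$ and $b(S_i)$.
\end{itemize}
Ties and failed searches are settled by any fixed rule. The wait delays only the frames $i,\ldots,i+W-1$, which lie in the error propagation window. They are decoded in turn at time $i+W$, followed by frame $i+W$. Thus every required estimate is on time.

\subsubsection{Error probability}
Consider one step, run with the true frame $S_{i-k}$. By the weak law of large numbers, $S_i\in\cL_k(S_{i-k})$ with probability tending to one. The list has at most $2^{n(h_k+\delta)}$ members. Since $h_k\le h_{B+1}$, at least $n(h_k+2\delta)$ label bits are checked. So a wrong member passes the check with probability at most $2^{-n\delta}$.

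For fixed labels, stationarity shows that the error probability of such a step depends only on $k$. The sum $\eta_n$ of these $B+1$ probabilities tends to zero on average over the labels, so we can fix labels with $\eta_n\to0$. The first wrong estimate must come from a step that was given the true frame. Hence, under every erasure pattern, the probability of any error is at most $L\eta_n\to0$. Letting $\delta\to0$ gives $R(B,W)\le R^+$.

\subsection{Lower Bound}
\label{sec:conv}

Let $R$ be feasible, and put
\begin{gather*}
U=(S_0,\ldots,S_B),\qquad Y=(S_{B+1},\ldots,S_p),\\
F=(f_{B+1},\ldots,f_p).
\end{gather*}
If nothing is erased up to time $p$, the decoder recovers $Y$ from $(S_0,f_1,\ldots,f_p)$, which is a function of $(F,U)$. If packets $1,\ldots,B$ are erased, it recovers $S_p$ from $(F,S_0)$. Fano's inequality~\cite{CT}, $H(S_i|\hat S_i)\le1+n\eps_n\log|\cS|$, therefore gives
\begin{equation}
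H(Y|F,U)=o(n),\qquad H(S_p|F,S_0)=o(n).
\label{eq:fano}
\end{equation}
Since $U$ includes $S_0$,
\begin{align}
n(W+1)R&\ge H(F|S_0)=H(F|U)+I(F;U|S_0)\notag\\
&\ge H(Y|U)+I(S_p;U|S_0)-o(n)\label{eq:swap}\\
&=n(W+1)h_1+n(h_p-h_{W+1})-o(n).\label{eq:eval}
\end{align}
Here~\eqref{eq:swap} follows from~\eqref{eq:fano} and the chain-rule bounds
\begin{align*}
H(Y|U)&\le H(F|U)+H(Y|F,U),\\
I(S_p;U|S_0)&\le I(F;U|S_0)+H(S_p|F,S_0),
\end{align*}
while~\eqref{eq:eval} uses the Markov property, by which $H(Y|U)=n(W+1)h_1$ and $H(S_p|U)=nh_{W+1}$. Dividing by $n(W+1)$ and letting $n\to\infty$ gives $R\ge R^-$. This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{Linear Semi-Deterministic Sources: Proof of Theorem~\ref{thm:lin}}
\label{sec:linear}

By Theorem~\ref{thm:main}, only achievability is needed. As in~\cite{EKT12}, we turn the source into a bank of shift registers and repeat only those bits that will still be present $W$ steps later.

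\subsection{Source Transformation}

Set $V_0=\{0\}$, $V_{k+1}=V_k+M^kV_1$ and $V=\bigcup_kV_k$. It suffices to convey\footnote{The code below is linear. If only the decoder knows $s_0$, the encoder applies the same maps, extended linearly to $\mathbb F_2^N$, to the $s_i$, and the decoder subtracts the known offset.}
\[
x_i=s_i-M^is_0=u_i+Mu_{i-1}+\cdots+M^{i-1}u_1.
\]
This vector is uniform on $V_i$ and independent of $s_0$, so $h_i=\dim V_i$. The following lemma is Brunovsk\'y's canonical form from linear control theory~\cite{Brun}. We include a proof.

\begin{lemma}
\label{lem:shift}
There are positive integers $\ell_1,\ldots,\ell_d$, with $d=h_1$, and a basis $\{e_{j,k}:1\le j\le d,\ 0\le k<\ell_j\}$ of $V$, such that
\begin{equation}
h_k=\sum_{j}\min(\ell_j,k),\qquad
x_i=\sum_j\sum_{k<\ell_j}w_{i-k,j}\,e_{j,k}.
\label{eq:shift}
\end{equation}
Here $w_{i,j}$ is the coefficient of $e_{j,0}$ in $x_i$, and $w_{i,j}=0$ for $i\le0$.
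\end{lemma}

\begin{proof}
Let $K_k$ be the kernel of the surjection $V_1\to V_{k+1}/V_k$ induced by $M^k$. Since $MV_k\subseteq V_{k+1}$, these kernels are nested. They start at $K_0=\{0\}$ and reach $V_1$ once $V_{k+1}=V_k$. Choose a basis $g_1,\ldots,g_d$ of $V_1$ that contains a basis of every $K_k$, and let $\ell_j$ be the least $k$ with $g_j\in K_k$. Then $\{M^kg_j:\ell_j>k\}$ is a basis of $V_{k+1}$ modulo $V_k$. Adding dimensions gives the formula for $h_k$.

Fix $j$. As $M^{\ell_j}g_j\in V_{\ell_j}$, there are $v_1,\ldots,v_{\ell_j}\in V_1$ with $M^{\ell_j}g_j+\sum_rM^{\ell_j-r}v_r=0$. Put $e_{j,0}=g_j$ and $e_{j,k}=Me_{j,k-1}+v_k$. Then $e_{j,\ell_j}=0$ and $e_{j,k}-M^kg_j\in V_k$. The latter relation shows that the $e_{j,k}$ with $k<\ell_j$, taken over all $j$, form a basis of $V$.

Modulo $V_1$, which is the span of the $e_{j,0}$, we have $Me_{j,k-1}\equiv e_{j,k}$ and $x_i\equiv Mx_{i-1}$. So for $1\le k<\ell_j$, the coefficient of $e_{j,k}$ in $x_i$ equals that of $e_{j,k-1}$ in $x_{i-1}$. Induction from $x_0=0$ gives the formula for $x_i$.
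\end{proof}

\subsection{Coding Scheme}

Keep the format~\eqref{eq:packet}, and replace the random labels of frame $i$ by the following bits from each of the $n$ copies of the chain:
\begin{align*}
a(S_i)&:\quad w_{i,j}\ \text{ for all }j,\\
b(S_i)&:\quad w_{i-m,j}\ \text{ for }1\le m\le B\text{ and }W+m<\ell_j.
\end{align*}
Each copy contributes $h_1$ bits to the first label. By~\eqref{eq:shift}, it contributes
\[
\sum_j\big(\min(\ell_j,p)-\min(\ell_j,W+1)\big)=h_p-h_{W+1}
\]
bits to the second. When $W+1$ divides $n$, the rate is exactly $R^-$.

To form $x_t$, the decoder needs the bits $w_{t-k,j}$ with $k<\ell_j$. Unless time $t-k$ was erased, such a bit is zero by convention or has arrived in $a(S_{t-k})$. Suppose that $t-k$ was erased, and let $i$ be the first time after the burst. Then $t-k=i-m$ with $1\le m\le B$. An estimate is required only if $t\ge i+W$, and in that case $W+m\le k<\ell_j$. The bit therefore belongs to $b(S_i)$, which has arrived by time $i+W$. This proves Theorem~\ref{thm:lin}.\hfill$\square$

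\section{Conclusions}
\label{sec:concl}

Both bounds of Etezadi, Khisti and Trott follow from separating what the packets say about new frames from what they say about erased ones. In the code these are the labels $a$ and $b$, and in the converse they are the terms $H(F|U)$ and $I(F;U|S_0)$. The general code repairs the first frame after the burst, while the converse charges only for repairing the frame $W$ steps later. For linear sources the cheaper repair can be carried out. We do not close the gap for general sources.

\appendix[Countable Alphabets and Unbounded Streams]

\emph{Countable alphabets.} Suppose that $\cS$ is countable and $H(s_0)<\infty$. Finiteness of $\cS$ was used only to obtain $H(S_i|\hat S_i)=o(n)$ in Section~\ref{sec:conv}. Let $q$ fix each symbol of a finite set $A\subset\cS$ and merge all other symbols into one. Applying Fano's inequality to the symbol-wise image of $S_i$ under $q$ gives
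\[
H(S_i|\hat S_i)\le1+n\eps_n\log(|A|+1)+nH(s_0|q(s_0)).
\]
Divide by $n$, let $n\to\infty$, and then let $A$ increase to $\cS$. The claim follows because $H(s_0|q(s_0))=H(s_0)-H(q(s_0))\to0$.

\emph{Unbounded streams.} Suppose that $L=\infty$ and that one $\eps_n$ must serve for all times. The converse is unaffected. For achievability, add a third label $c(S_i)$, the codeword of $S_i$ in an ordinary block source code of rate $H(s_0)+\delta$ and error probability $\gamma_n\to0$. Spread it over the $T$ packets $i,\ldots,i+T-1$. The extra rate is $(H(s_0)+\delta)/T+o(1)$, which is arbitrarily small for large $T$.

Up to time $2T+B$, decode as before. At any later time, the last $2T+B$ packets include $T$ consecutive unerased ones, starting at some time $r$. Recover $S_r$ from $c(S_r)$, and run the decoder of Section~\ref{sec:ach} afresh from time $r$. Each required estimate then depends on at most $2T+B$ steps, so its error probability is at most $\gamma_n+(2T+B)\eta_n$, uniformly in time.

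\end{document}
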